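\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The exact range for the extension of positive maps]
{The exact range for the extension of positive maps to Haagerup
non-commutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\varphi$ be a normal faithful state on a von Neumann algebra $M$, with
density $D$ and modular operator $\Delta$. Haagerup, Junge and Xu asked whether
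a positive map $T\colon M\to M$ with $\varphi\circ T\leq\varphi$ is bounded for
the norm $\norm{D^{\frac{1-\theta}{p}}xD^{\frac{\theta}{p}}}_p$. We answer this
for every $(M,\varphi)$ and every $(p,\theta)$. If $\Delta$ is unbounded, then
$M$ carries a unital completely positive $\varphi$-preserving map which is
bounded exactly when $1-p/2\leq\theta\leq p/2$. This closes the gap left by
Le Merdy and Zadeh. It also carries a unital positive $\varphi$-preserving map
which is bounded exactly when $\theta=\frac12$. If $\Delta$ is bounded, then the
answer is always yes. In that case we compute the best constant for positive
maps and, when $M$ is diffuse, for completely positive maps.
\end{abstract}

\maketitle

\noindent
{\it Mathematics Subject Classification:} 46L51, 46L52.

\smallskip
\noindent
{\it Key words:} Non-commutative $L^p$-spaces, positive maps, modular operator.

\section{Introduction}\label{Intro}

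Consider a von Neumann algebra $M$, a normal faithful state $\varphi$ on $M$,
and the Haagerup spaces $L^p(M,\varphi)$. The density $D\in L^1(M,\varphi)$ of
$\varphi$ provides a family of embeddings of $M$ into $L^p(M,\varphi)$, indexed
by $\theta\in[0,1]$. Accordingly, a linear map $T\colon M\to M$ induces densely
defined operators $T_{p,\theta}$ on $L^p(M,\varphi)$, $1\leq p<\infty$, by
$$
T_{p,\theta}\Bigl(D^{\frac{1-\theta}{p}}xD^{\frac{\theta}{p}}\Bigr)
=D^{\frac{1-\theta}{p}}T(x)D^{\frac{\theta}{p}},\qquad x\in M.
$$
Suppose that $T$ is positive, with $T(1)\leq1$ and $\varphi\circ T\leq\varphi$.
Haagerup, Junge and Xu \cite[Section 5]{HJX} proved that $T_{p,\frac12}$ is a
contraction, and asked whether $T_{p,\theta}$ is bounded for the other values of
$\theta$.

Le Merdy and Zadeh \cite{LZ} obtained results in both directions. They proved
that if $T$ is $2$-positive, then $T_{p,\theta}$ is bounded whenever
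\begin{equation}\label{Range}
1-\frac p2\leq\theta\leq\frac p2,
\end{equation}
that is, whenever $|2\theta-1|\leq p-1$. (This is no restriction if $p\geq2$.)
Their main result \cite[Theorem 6.1]{LZ} concerns the pairs with
$|2\theta-1|>\sqrt{p-1}$. For each of them it gives an infinite tensor product
of matrix algebras and a unital completely positive state preserving map $T$ on
it for which $T_{p,\theta}$ is unbounded. The problem of finding the exact range
is \cite[Question 2.2]{LZ}, and the region $p-1<|2\theta-1|\leq\sqrt{p-1}$ was
left open. So was the case of maps which are merely positive, for $p\geq 2$.

We solve these problems for each individual pair $(M,\varphi)$. The answer
depends only on whether the modular operator $\Delta$ of $\varphi$ is bounded.
Assume first that it is not. This holds for every $\varphi$ if $M$ is not
finite. Our main result, Theorem \ref{Main}, then provides a single unital
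completely positive map $T\colon M\to M$, with $\varphi\circ T=\varphi$, such
that $T_{p,\theta}$ is unbounded for {\it all} the pairs $(p,\theta)$ outside
(\ref{Range}). It also provides a unital positive $\varphi$-preserving map for
which $T_{p,\theta}$ is unbounded for all $p$ and all $\theta\neq\frac12$. Both
maps can be taken KMS-symmetric, and this behaviour is generic in the sense of
Baire.

If $\Delta$ is bounded, then so is every $T_{p,\theta}$, and the question
becomes quantitative. We prove in Theorem \ref{Constants} that the supremum of
$\norm{T_{p,\theta}}$ over the positive maps as above is equal to
$\norm{\Delta}^{|2\theta-1|/p}$. If $M$ is diffuse and (\ref{Range}) fails, then
the supremum over the completely positive ones is equal to
$\norm{\Delta}^{\frac2p\max(\theta,1-\theta)-1}$. For a general $M$, we give
upper and lower bounds for the latter supremum with optimal exponents.

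Condition (\ref{Range}) is familiar in matrix analysis. With $z=p/2$ and
$0<\theta<1$, it describes the range where the $\theta$-$z$ R\'enyi divergence
satisfies the data processing inequality. Its necessity there is due to Hiai
\cite{HiaiC}; see \cite{CFL} for a survey and \cite{Z} for a related convexity
theorem. Those results suggested to us that (\ref{Range}) is sharp, but we do
not use them. We compute three examples on $M_2$ and $M_2\oplus M_2$, and we
transfer them to $M$ through approximate embeddings. These embeddings are
obtained by a cutting argument of Connes \cite{C} and Connes--St\o rmer
\cite{CS}.

Section \ref{Background} fixes the notation and states the results which we
borrow. Section \ref{Duality} expresses $\norm{T_{p,\theta}}$ by duality, and
Section \ref{Yes} derives the upper estimates. The transference method is
developed in Section \ref{AE}. The examples and the proofs of the two theorems
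are in Section \ref{No}. A reader who only wants the answer to
\cite[Question 2.2]{LZ} will find a short explicit counterexample in
Remark \ref{Explicit}.

\section{Background on the extension problem}\label{Background}

Throughout, $\varphi$ is a normal faithful state on a von Neumann algebra $M$.
Unless otherwise stated, $1\leq p<\infty$ and $0\leq\theta\leq1$. We write $p'$
for the conjugate exponent of $p$.

\subsection{Haagerup spaces and the modular operator}

We use the standard facts on $L^p(M,\varphi)$ and on the functional $\Tr$ on
$L^1(M,\varphi)$, such as H\"older's inequality and duality, as presented in
\cite[Chapter 9]{Hiai} or \cite[Section 2]{LZ}. Thus $\varphi=\Tr(D\,\cdot)$,
and the modular group is $\sigma_t(x)=D^{it}xD^{-it}$. Conjugation by $D^{it}$
is an isometry of each $L^p(M,\varphi)$. Let $M_a$ be the $w^*$-dense
$*$-algebra of entire analytic elements for $\sigma$. Then
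\begin{equation}\label{Analytic}
xD^r=D^r\sigma_{ir}(x),\qquad x\in M_a,\ 0\leq r\leq1,
\end{equation}
and $D^{\frac1{2p}}M_aD^{\frac1{2p}}$ is dense in $L^p(M,\varphi)$, see
\cite[Lemma 1.1]{JX}. For $x\in M$ we set
$$
\norm{x}_{p,\theta}=\bignorm{D^{\frac{1-\theta}{p}}xD^{\frac{\theta}{p}}}_p,
\qquad \norm{x}_{(p)}=\norm{x}_{p,\frac12},\qquad
\norm{x}_{(\infty)}=\norm{x}.
$$
These are $\sigma$-invariant norms on $M$. They satisfy
$|\varphi(x)|\leq\norm{x}_{p,\theta}\leq\norm{x}$ and
$\norm{x^*}_{p,\theta}=\norm{x}_{p,1-\theta}$.

We write $\xi=D^{\frac12}$. The modular operator $\Delta$ acts on
$L^2(M,\varphi)$, the space $M\xi$ is a core for $\Delta^{\frac12}$, and
$$
\Delta^{\frac12}(x\xi)=\xi x,\qquad \Delta^{it}(x\xi)=\sigma_t(x)\xi,
\qquad x\in M.
$$
Moreover $\Delta^{-1}$ is anti-unitarily equivalent to $\Delta$. We set
$$
\kappa=\norm{\Delta}=\norm{\Delta^{-1}}\in[1,\infty].
$$
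Equivalently, $\kappa$ is the least constant such that
$\varphi(xx^*)\leq\kappa\varphi(x^*x)$ for all $x\in M$. The following standard
observation explains what its finiteness means.

\begin{lemma}\label{Trace}
We have $\kappa<\infty$ if and only if $C^{-1}\tau\leq\varphi\leq C\tau$ for
some normal tracial state $\tau$ and some $C\geq1$. In this case $M$ is finite.
\end{lemma}

\begin{proof}
If $\tau$ and $C$ exist, then $\kappa\leq C^2$. Conversely let $\kappa<\infty$.
Taking $x=uy^{\frac12}$ or its adjoint, with $u$ unitary and $y\geq0$, we see
that the states $\varphi(u\cdot u^*)$ belong to the order interval
$[\kappa^{-1}\varphi,\kappa\varphi]$. This interval is weakly compact in $M_*$.
By the Ryll-Nardzewski theorem, the closed convex hull of these states contains
a unitarily invariant state $\tau$.
\end{proof}

\subsection{Markov maps}

The KMS pairing is the symmetric bilinear form
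$$
\pair{x}{y}=\Tr(\xi x\xi y),\qquad x,y\in M.
$$
It is separately $w^*$-continuous and nonnegative on $M^+\times M^+$. For
$y\in M_a$ we have $\pair{x}{y}=\varphi(x\sigma_{-i/2}(y))$. In particular,
$\pair{x}{1}=\varphi(x)$.

We call a linear map $T\colon M\to M$ {\it sub-Markov} if it is positive,
$T(1)\leq1$ and $\varphi\circ T\leq\varphi$. We call it {\it Markov} if these
two inequalities are equalities. Neither complete positivity nor commutation
with $\sigma$ is part of this terminology. A sub-Markov map is normal, since
$x_j\downarrow0$ implies $\varphi(T(x_j))\to0$. We say that $T$ is
{\it symmetric} if $\pair{T(x)}{y}=\pair{x}{T(y)}$ for all $x,y$. A symmetric
positive map is sub-Markov as soon as $T(1)\leq1$, and Markov as soon as
$T(1)=1$.

The norm $\norm{T_{p,\theta}}\in[0,\infty]$ is the norm of $T$ on
$(M,\norm{\cdot}_{p,\theta})$. For positive $T$ we have
$\norm{T_{p,\theta}}=\norm{T_{p,1-\theta}}$. Two exponents will govern its size:
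$$
\alpha=\frac{|2\theta-1|}{p}
\qquad\hbox{and}\qquad
\beta=\max\Bigl\{0,\ \frac{\theta}{p}-\frac12,\ \frac{1-\theta}{p}-\frac12\Bigr\}.
$$
Note that (\ref{Range}) is equivalent to $\beta=0$. We will use the following
known results.

\begin{theorem}\label{Known}\
\begin{itemize}
\item[(a)] \cite[Theorem 5.1]{HJX} Let $\psi$ be a normal faithful state on a
von Neumann algebra $N$, and let $V\colon N\to M$ be a positive contraction with
$\varphi\circ V\leq C\psi$. Then
$\norm{V(x)}_{(p)}\leq C^{\frac1p}\norm{x}_{(p)}$ for all $x\in N$ and
$1\leq p\leq\infty$.
\item[(b)] \cite[Theorems 4.1 and 4.3]{LZ} If $T$ is a $2$-positive sub-Markov
map and $\beta=0$, then $\norm{T_{p,\theta}}\leq1$.
\end{itemize}
\end{theorem}

For $p\geq2$, the constant $1$ in (b) is given in \cite[Remark 4.2]{LZ}. For
$p<2$ it comes from the proof of \cite[Theorem 4.3]{LZ}, which obtains
$T_{p,\theta}$ by complex interpolation between two contractions
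$T_{1,\frac12}$ and $T_{2,\eta}$.

\section{Computing $\norm{T_{p,\theta}}$ by duality}\label{Duality}

Set
$$
s=s(p,\theta)=\frac{2\theta-1}{2p}.
$$
For $x\in M$ and $y\in M_a$, formula (\ref{Analytic}) gives
\begin{equation}\label{Shift}
\norm{\sigma_{-is}(y)}_{p,\theta}=\norm{y}_{(p)}
\end{equation}
and
$$
\pair{x}{\sigma_{-is}(y)}=\Tr\bigl(xD^{\frac12+s}yD^{\frac12-s}\bigr)
=\Tr\Bigl(D^{\frac{1-\theta}{p}}xD^{\frac{\theta}{p}}\cdot
D^{\frac1{2p'}}yD^{\frac1{2p'}}\Bigr).
$$
By duality and density (Kaplansky's theorem if $p=1$), we deduce that
\begin{equation}\label{Sup}
\norm{x}_{p,\theta}=\sup\bigl\{|\pair{x}{\sigma_{-is}(y)}|\,:\,
y\in M_a,\ \norm{y}_{(p')}\leq1\bigr\}.
\end{equation}
Hence $\norm{\cdot}_{p,\theta}$ is $w^*$-lower semicontinuous, and it satisfies
the triangle inequality for $w^*$-integrals. We will use the Gaussian kernels
$g_r(z)=(r/\pi)^{\frac12}e^{-rz^2}$, $r>0$, for which
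\begin{equation}\label{Gauss}
\int_{\Rdb}|g_r(t-iu)|\,dt=e^{ru^2},\qquad u\in\Rdb.
\end{equation}

\begin{lemma}\label{Test}
Let $T$ be a sub-Markov map and let $\eta\in[0,1]$. If an estimate
$\norm{T(x)}_{p,\theta}\leq C\norm{x}_{p,\eta}$ holds on $M_a$, then it holds on
$M$. Consequently,
\begin{equation}\label{Formula}
\norm{T_{p,\theta}}=\sup\bigl|\pair{T(\sigma_{-is}(x))}{\sigma_{-is}(y)}\bigr|,
\end{equation}
where the supremum runs over $x,y\in M_a$ with $\norm{x}_{(p)}\leq1$ and
$\norm{y}_{(p')}\leq1$.
\end{lemma}

\begin{proof}
For $x\in M$, the elements $x_r=\int g_r(t)\sigma_t(x)\,dt$ belong to $M_a$ and
satisfy $\norm{x_r}_{p,\eta}\leq\norm{x}_{p,\eta}$. Since $T$ is normal,
$T(x_r)\to T(x)$ in the $w^*$-topology when $r\to\infty$. Lower semicontinuity
yields the first assertion. The second one then follows from (\ref{Shift}) and
(\ref{Sup}).
\end{proof}

The next lemma relies on the two interpolation arguments used for
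\cite[Theorem 4.1]{LZ}.

\begin{lemma}\label{Monotone}
Let $T$ be a sub-Markov map such that $T_{p,\theta}$ is bounded. Then
$T_{q,\eta}$ is bounded for all $q\in[p,\infty)$ and all $\eta$ between
$\frac12$ and $\theta$.
\end{lemma}

\begin{proof}
Take $x,y$ as in (\ref{Formula}). The entire function
$F(z)=\pair{T(\sigma_{-z}(x))}{\sigma_{-z}(y)}$ is bounded on horizontal strips.
By (\ref{Formula}) and the $\sigma$-invariance of the norms, we have
$|F|\leq\norm{T_{p,\frac12}}\leq1$ on $\Rdb$ and $|F|\leq\norm{T_{p,\theta}}$ on
$\Rdb+is(p,\theta)$. The three lines lemma and (\ref{Formula}) show that
$T_{p,\eta}$ is bounded.

Now identify $M$ with a subspace of $L^1(M,\varphi)$ through
$x\mapsto D^{1-\eta}xD^\eta$. By Kosaki's theorem \cite[Theorem 9.1]{Ko}, the
complex interpolation space $X_p=[M,L^1(M,\varphi)]_{1/p}$ is the completion of
$(M,\norm{\cdot}_{p,\eta})$. Thus $T$ extends boundedly to $X_p$. By reiteration
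\cite[Theorem 4.6.1]{BL}, $X_q=[M,X_p]_{p/q}$ for $q>p$. Hence $T$ is bounded on
$X_q$.
\end{proof}

Suppose finally that $M$ is finite dimensional or equal to $B(\ell^2)$, and that
$\varphi=\tr(\Gamma\,\cdot)$ for the usual trace $\tr$. By
\cite[Lemma 3.1]{LZ}, $\norm{x}_{p,\theta}$ is then the Schatten $p$-norm of
$\Gamma^{\frac{1-\theta}p}x\Gamma^{\frac\theta p}$. Furthermore
$\sigma_t(x)=\Gamma^{it}x\Gamma^{-it}$, and hence
$\pair{x}{y}=\tr(\Gamma^{\frac12}x\Gamma^{\frac12}y)$.

\section{Extension results for a bounded modular operator}\label{Yes}

\begin{theorem}\label{Upper}
Assume that $\kappa<\infty$ and let $T$ be a sub-Markov map. Then
$\norm{T_{p,\theta}}\leq\kappa^{\alpha}$. If $T$ is $2$-positive, then
$\norm{T_{p,\theta}}\leq\kappa^{2\beta}$.
\end{theorem}

\begin{proof}
Let $x,y\in M_a$. The entire function
$$
F(z)=\pair{\sigma_z(x)}{y}=\Tr\bigl(\Delta^{iz}(x\xi)\cdot y\xi\bigr)
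$$
satisfies $|F(z)|\leq\kappa^{|{\rm Im}\,z|}\norm{x}\norm{y}$. Thus
$\kappa^{\pm iz}F(z)$ is bounded on the half-plane $\pm{\rm Im}\,z\geq0$. On the
real line, $|F|\leq\norm{x}_{(p)}\norm{y}_{(p')}$. By the
Phragm\'en--Lindel\"of principle,
$|F(iu)|\leq\kappa^{|u|}\norm{x}_{(p)}\norm{y}_{(p')}$ for all $u\in\Rdb$. By
(\ref{Sup}), this means that
$\norm{\sigma_{iu}(x)}_{(p)}\leq\kappa^{|u|}\norm{x}_{(p)}$. Using
(\ref{Shift}), and then Lemma \ref{Test} for the identity map, we obtain
$$
\norm{x}_{p,\theta}\leq\kappa^{\frac{|\theta-\eta|}{p}}\norm{x}_{p,\eta},
\qquad x\in M,\ \theta,\eta\in[0,1].
$$
Therefore
$\norm{T_{p,\theta}}\leq\kappa^{2|\theta-\eta|/p}\norm{T_{p,\eta}}$. We conclude
by Theorem \ref{Known}. For the first estimate we take $\eta=\frac12$. For the
second one we take the point $\eta$ of $[1-p/2,p/2]$ which is nearest to
$\theta$.
\end{proof}

\section{The use of approximate embeddings}\label{AE}

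In general $M$ has no non-trivial finite dimensional subalgebra which is
invariant under $\sigma$. We show in this section that approximately invariant
ones exist, and that they suffice to transfer lower estimates.

Let $N$ be a finite dimensional $C^*$-algebra with a faithful state $\psi$. We
write $\sigma^\psi$ and $\pair{\cdot}{\cdot}_\psi$ for its modular group and its
KMS pairing. An {\it approximate embedding} of $(N,\psi)$ into $(M,\varphi)$ is
a sequence of nonzero, possibly non-unital, $*$-homomorphisms
$\pi_n\colon N\to M$ such that, with $m_n=\varphi(\pi_n(1))$, we have
\begin{align}
&m_n^{-1}\varphi(\pi_n(x))\longrightarrow\psi(x),\label{AE1}\\
&\bignorm{\xi\pi_n(x)-\pi_n\bigl(\sigma^\psi_{-i/2}(x)\bigr)\xi}_2
=o\bigl(m_n^{1/2}\bigr),\label{AE2}
\end{align}
for all $x\in N$. The masses $m_n$ are allowed to tend to $0$.

\begin{proposition}\label{Transfer}
Assume that $(N,\psi)$ embeds approximately into $(M,\varphi)$, and let $R$ be a
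symmetric sub-Markov map on $N$. Then there exist symmetric sub-Markov maps
$T_n$ on $M$ such that for all $(p,\theta)$,
$$
\liminf_n\norm{(T_n)_{p,\theta}}\geq\norm{R_{p,\theta}}.
$$
They are completely positive if $R$ is, and they are Markov if $R$ is.
\end{proposition}

\begin{proof}
For $t\in\Rdb$, set $\pi_n^t=\sigma_t\circ\pi_n\circ\sigma^\psi_{-t}$. Then
$\norm{\pi_n^t(x)\xi}_2$ and $\norm{\xi\pi_n^t(x)}_2$ are at most
$m_n^{1/2}\norm{x}$. We claim that for fixed $t$ and $x$,
$$
\bignorm{(\pi^t_n(x)-\pi_n(x))\xi}_2=o(m_n^{1/2}).
$$
By linearity, we may assume that $\sigma^\psi_z(x)=\lambda^{iz}x$ for some
$\lambda>0$ and all $z$. Let $\zeta_n=\pi_n(x)\xi$. Then (\ref{AE2}) reads
$\norm{(\Delta^{\frac12}-\lambda^{\frac12})\zeta_n}_2=o(m_n^{1/2})$, and the
vector to be estimated is $(\lambda^{-it}\Delta^{it}-1)\zeta_n$. Since
$|\lambda^{-it}u^{it}-1|\leq C_{t,\lambda}|u^{\frac12}-\lambda^{\frac12}|$ for
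all $u>0$, the claim follows from the spectral theorem. Next, (\ref{AE2}) gives
$$
\pair{\pi_n(x)}{\pi_n(y)}
=\varphi\bigl(\pi_n(x\sigma^\psi_{-i/2}(y))\bigr)+o(m_n).
$$
Together with the claim and (\ref{AE1}), this yields
\begin{equation}\label{Limit}
m_n^{-1}\pair{\pi_n^t(x)}{\pi_n(y)}\longrightarrow\pair{x}{y}_\psi,
\qquad x,y\in N,\ t\in\Rdb.
\end{equation}
The left-hand side is bounded by $\norm{x}\norm{y}$.

Define $P_n\colon M\to N$ by
$$
\pair{P_n(X)}{y}_\psi=m_n^{-1}\pair{X}{\pi_n(y)},\qquad X\in M,\ y\in N.
$$
Up to normalization, this is the dual map of Accardi and Cecchini \cite{AC}.
If $[X_{ij}]\in M_k(M)$ and $[y_{ij}]\in M_k(N)$ are positive, then
$\sum_{i,j}\pair{X_{ij}}{\pi_n(y_{ji})}\geq0$. The positive cone of $M_k(N)$ is
self-dual for the corresponding pairing, so $P_n$ is completely positive. By
(\ref{AE1}), there are $c_n\geq1$ with $c_n\to1$ and
$\varphi\circ\pi_n\leq c_nm_n\psi$. We then have $P_n(1)\leq c_n$ and
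$P_n(1)\to1$. Set
$$
S_n=c_n^{-1}\,\pi_n\circ R\circ P_n.
$$
Then $S_n$ is positive, $S_n(1)\leq1$ and
\begin{equation}\label{Sn}
\pair{S_n(X)}{Y}=c_n^{-1}m_n\pair{RP_n(X)}{P_n(Y)}_\psi,\qquad X,Y\in M.
\end{equation}
So $S_n$ is symmetric and sub-Markov, and it is completely positive if $R$ is.

To estimate its norm, fix $r>0$ and define
$$
\rho_n(x)=\int_\Rdb g_r(t)\pi_n^t(x)\,dt,\qquad x\in N.
$$
By (\ref{Limit}), (\ref{AE1}) and dominated convergence,
\begin{equation}\label{Rho}
P_n(\rho_n(x))\longrightarrow x\qquad\hbox{and}\qquad
m_n^{-1}\varphi(\rho_n(x))\longrightarrow\psi(x).
\end{equation}
Moreover $\rho_n(x)\in M_a$, with
$\sigma_z(\rho_n(x))=\int g_r(t-z)\pi_n^t(\sigma_z^\psi(x))\,dt$. Indeed this
holds for real $z$, and the right-hand side is entire. Let $s=s(p,\theta)$.
Applying Theorem \ref{Known} (a) to $\pi_n^t$ and using (\ref{Gauss}), we obtain
$$
\bignorm{\sigma_{is}\bigl(\rho_n(\sigma^\psi_{-is}(x))\bigr)}_{(q)}
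\leq e^{rs^2}(c_nm_n)^{\frac1q}\norm{x}_{(q)},\qquad 1\leq q\leq\infty.
$$
Take $x,y\in N$ with $\norm{x}_{(p)}\leq1$ and $\norm{y}_{(p')}\leq1$, and set
$X_n=\rho_n(\sigma^\psi_{-is}(x))$ and $Y_n=\rho_n(\sigma^\psi_{-is}(y))$. By
(\ref{Formula}), every sub-Markov map $T$ on $M$ satisfies
\begin{equation}\label{Any}
m_n^{-1}|\pair{T(X_n)}{Y_n}|\leq e^{2rs^2}c_n\norm{T_{p,\theta}}.
\end{equation}
On the other hand, (\ref{Sn}) and (\ref{Rho}) show that
\begin{equation}\label{Conv}
m_n^{-1}\pair{S_n(X_n)}{Y_n}\longrightarrow
\pair{R(\sigma^\psi_{-is}(x))}{\sigma^\psi_{-is}(y)}_\psi.
\end{equation}
Taking the supremum over $x,y$ and using (\ref{Formula}) on $N$, we find that
$\norm{R_{p,\theta}}\leq e^{2rs^2}\liminf_n\norm{(S_n)_{p,\theta}}$. Since $S_n$
does not depend on $r$, we may let $r\to0$. If $R$ is not Markov, we take
$T_n=S_n$ and the proof is complete.

If $R$ is Markov, let $h_n=1-S_n(1)\geq0$ and set
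$$
T_n=S_n+\varphi(h_n)^{-1}\pair{\,\cdot\,}{h_n}h_n,
$$
with $T_n=S_n$ if $h_n=0$. The added term is symmetric and completely positive,
and $T_n(1)=1$. Since $R(1)=1$, we have
$$
m_n^{-1}\pair{X_n}{h_n}
=m_n^{-1}\varphi(X_n)-c_n^{-1}\pair{RP_n(1)}{P_n(X_n)}_\psi
\longrightarrow\psi(x)-\psi(x)=0.
$$
Furthermore $|\pair{h_n}{Y_n}|\leq\varphi(h_n)\norm{Y_n}$, and $(Y_n)$ is
bounded. Hence (\ref{Conv}) also holds for $T_n$, and we conclude from
(\ref{Any}) as before.
\end{proof}

We turn to the existence of approximate embeddings. For $\lambda>1$, define a
state $\psi_\lambda$ on $M_2$ and a state $\omega_\lambda$ on $M_2\oplus M_2$ by
$$
\psi_\lambda(x)=\frac{\lambda x_{11}+x_{22}}{1+\lambda},\qquad
\omega_\lambda(x\oplus y)=\frac{\psi_\lambda(x)+\lambda\psi_\lambda(y)}{1+\lambda}.
$$
We write $E_{ij}$ for the matrix units. For $x\in M$, set
$$
\delta(x)=\norm{\xi x-\lambda^{\frac12}x\xi}_2.
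$$
A sequence $(x_n)$ of nonzero elements of $M$ will be called a
{\it $\lambda$-sequence} if $\delta(x_n)=o(\norm{x_n\xi}_2)$. The next lemma is
the cutting argument of \cite{C,CS}. We include its proof in the form that we
need.

\begin{lemma}\label{Cut}
If $(x_n)$ is a $\lambda$-sequence, then there is a $\lambda$-sequence $(u_n)$
of partial isometries such that the left and right supports of $u_n$ are
dominated by those of $x_n$.
\end{lemma}

\begin{proof}
Put $\nu(x)=(\norm{\xi x}_2^2+\lambda\norm{x\xi}_2^2)^{\frac12}$. Since
$\norm{x\xi}_2\leq\nu(x)\leq\delta(x)+2\lambda^{\frac12}\norm{x\xi}_2$, the
$\lambda$-sequences are characterized by $\delta(x_n)/\nu(x_n)\to0$. Fix
$x\neq0$, with polar decomposition $x=u|x|$, and let
$$
X=\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad
\Xi=\begin{pmatrix}\xi&0\\0&\lambda^{\frac12}\xi\end{pmatrix}.
$$
The left and right multiplications by $X$ are commuting self-adjoint operators
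on the Hilbert space $M_2(L^2(M,\varphi))$. Let $\mu$ be their joint spectral
measure on $\Rdb^2$ at the vector $\Xi$. If $h\colon\Rdb\to\Rdb$ is an odd
bounded Borel function, then $h(X)$ has the same form as $X$, with $y=uh(|x|)$
in place of $x$. Computing the norms of $h(X)\Xi$, of $\Xi h(X)$ and of their
difference, we find
$$
\nu(y)^2=\int h(t_1)^2\,d\mu=\int h(t_2)^2\,d\mu,\qquad
2\delta(y)^2=\int|h(t_1)-h(t_2)|^2\,d\mu.
$$
This applies to $h(t)=t$ as well, since $X$ is bounded.

For $r>0$ let $h_r(t)={\rm sgn}(t)1_{\{t^2>r\}}$. Then
$\int_0^\infty h_r(t)^2\,dr=t^2$ and
$$
\int_0^\infty|h_r(t_1)-h_r(t_2)|^2\,dr\leq|t_1-t_2|\,(|t_1|+|t_2|).
$$
Indeed, for $|t_1|\geq|t_2|$, the integral is $t_1^2-t_2^2$ if $t_1t_2\geq0$,
and $t_1^2+3t_2^2$ otherwise. Let $y_r=uh_r(|x|)$. This is a partial isometry,
which is nonzero exactly when $r<\norm{x}^2$. By Fubini's theorem and the
Cauchy--Schwarz inequality,
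$$
\int_0^\infty\nu(y_r)^2\,dr=\nu(x)^2,\qquad
\int_0^\infty\delta(y_r)^2\,dr\leq\sqrt2\,\delta(x)\nu(x).
$$
Hence some $y_r\neq0$ satisfies
$\delta(y_r)^2/\nu(y_r)^2\leq\sqrt2\,\delta(x)/\nu(x)$. We apply this to each
$x_n$.
\end{proof}

Recall that $M$ is called diffuse if it has no minimal projection.

\begin{proposition}\label{Embed}
Let $\lambda>1$ belong to the spectrum of $\Delta$. Then $(M_2,\psi_\lambda)$
embeds approximately into $(M,\varphi)$. If $M$ is finite and diffuse, then so
does $(M_2\oplus M_2,\omega_\lambda)$.
\end{proposition}

\begin{proof}
We start with two elementary estimates. If $u$ is a partial isometry, then
$$
[\xi,u^*u]=(\xi u^*-\lambda^{-\frac12}u^*\xi)u
+\lambda^{-\frac12}u^*(\xi u-\lambda^{\frac12}u\xi),
$$
and $\norm{\xi u^*-\lambda^{-\frac12}u^*\xi}_2=\lambda^{-\frac12}\delta(u)$.
Hence
\begin{equation}\label{Comm}
\norm{[\xi,u^*u]}_2\leq2\lambda^{-\frac12}\delta(u).
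\end{equation}
If moreover $e$ is a projection, then
\begin{equation}\label{Prod}
\max\{\delta(eu),\delta(ue)\}\leq\delta(u)+\lambda^{\frac12}\norm{[\xi,e]}_2.
\end{equation}

Since $\lambda^{\frac12}$ is an approximate eigenvalue of $\Delta^{\frac12}$ and
$M\xi$ is a core, there exists a $\lambda$-sequence $(u_n)$. By Lemma \ref{Cut}
we may assume that it consists of partial isometries. Let
$w_n=(1-u_n^*u_n)u_n$. By (\ref{Comm}) and (\ref{Prod}),
$\delta(w_n)\leq3\delta(u_n)$. Since
$\norm{u_n^*u_n\xi u_n}_2\leq\norm{u_n\xi}_2$, we also have
$$
\norm{(u_n^*u_n)u_n\xi}_2\leq
\lambda^{-\frac12}\bigl(\norm{u_n\xi}_2+\delta(u_n)\bigr).
$$
Therefore $\norm{w_n\xi}_2\geq(1-\lambda^{-\frac12}-o(1))\norm{u_n\xi}_2$. As
$\lambda>1$, it follows that $(w_n)$ is a $\lambda$-sequence once finitely many
terms are discarded. The left and right supports of $w_n$ are orthogonal. A
second application of Lemma \ref{Cut} thus gives a $\lambda$-sequence $(v_n)$ of
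partial isometries with $v_n^2=0$.

We check that any such sequence defines an approximate embedding of
$(M_2,\psi_\lambda)$. Let $l_n=v_nv_n^*$ and $f_n=v_n^*v_n$. Let
$\pi_n\colon M_2\to M$ be the $*$-homomorphism which takes $E_{12}$, $E_{11}$,
$E_{22}$ to $v_n$, $l_n$, $f_n$. We have
$\varphi(l_n)=\norm{\xi v_n}_2^2\sim\lambda\varphi(f_n)$. So
$m_n\sim(1+\lambda)\varphi(f_n)$, and (\ref{AE1}) holds for $E_{11}$ and
$E_{22}$. Since $\sigma^{\psi_\lambda}_{-i/2}(E_{12})=\lambda^{\frac12}E_{12}$,
condition (\ref{AE2}) holds for $E_{12}$ and, taking adjoints, for $E_{21}$. The
elements which satisfy (\ref{AE2}) form an algebra, so (\ref{AE2}) holds on
$M_2$. Finally, $v_nl_n=0$ gives
$$
\varphi(v_n)=\Tr(\xi l_n\cdot v_n\xi)
=\lambda^{-\frac12}\Tr(l_n\xi\cdot\xi v_n)+o(m_n)=o(m_n).
$$
This is (\ref{AE1}) for $E_{12}$ and $E_{21}$, and the first assertion is proved.

Assume now that $M$ is finite and diffuse, and let $\tau$ be a normal faithful
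tracial state on $M$. Let $\zeta_n=f_n\xi f_n$. Write
$\Tr(\zeta_n^2\,\cdot)=\tau(k_n\,\cdot)$, with $k_n\geq0$ affiliated with
$f_nMf_n$. Choose a maximal abelian $*$-subalgebra of $f_nMf_n$ which contains
the spectral projections of $k_n$. It is diffuse, because a minimal projection
of it would be minimal in $M$. So it contains a projection $e_n$ with
$\varphi(e_n)=\varphi(f_n)/(1+\lambda)$. This projection commutes with $k_n$,
hence with $\zeta_n^2$, hence with $\zeta_n$. Consequently,
$$
[\xi,e_n]=(1-f_n)\xi f_ne_n-e_nf_n\xi(1-f_n),
$$
and $\norm{[\xi,e_n]}_2\leq2\norm{[\xi,f_n]}_2$. By (\ref{Comm}) and
(\ref{Prod}), both $(v_ne_n)$ and $(v_n(f_n-e_n))$ are $\lambda$-sequences of
partial isometries with square zero. Let $(\pi_n')$ and $(\pi_n'')$ be the
associated approximate embeddings of $(M_2,\psi_\lambda)$. Then
$\pi_n'(1)\pi_n''(1)=0$ and $\varphi(\pi_n''(1))/\varphi(\pi_n'(1))\to\lambda$.
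Hence $x\oplus y\mapsto\pi_n'(x)+\pi_n''(y)$ is an approximate embedding of
$(M_2\oplus M_2,\omega_\lambda)$.
\end{proof}

\section{Non-extension results and best constants}\label{No}

We can now state our main result. By Theorem \ref{Upper}, its hypothesis is
necessary.

\begin{theorem}\label{Main}
Let $M$ be a von Neumann algebra with a normal faithful state $\varphi$ whose
modular operator is unbounded.
\begin{itemize}
\item[(a)] There is a symmetric, unital, completely positive map
$T\colon M\to M$ with $\varphi\circ T=\varphi$ such that, for all
$(p,\theta)\in[1,\infty)\times[0,1]$,
$$
T_{p,\theta}\ \hbox{is bounded}\quad\Longleftrightarrow\quad
1-\frac p2\leq\theta\leq\frac p2.
$$
\item[(b)] There is a symmetric, unital, positive map $T\colon M\to M$ with
$\varphi\circ T=\varphi$ such that, for all
$(p,\theta)\in[1,\infty)\times[0,1]$,
$$
T_{p,\theta}\ \hbox{is bounded}\quad\Longleftrightarrow\quad\theta=\frac12.
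$$
\end{itemize}
For the operator norm topology, the maps in {\rm(a)} are residual among the
symmetric completely positive Markov maps, and those in {\rm(b)} are residual
among the symmetric Markov maps.
\end{theorem}

It will be deduced from the following quantitative statement, in which
$\kappa=\norm{\Delta}$ may be infinite and $\infty^0=1$.

\begin{theorem}\label{Constants}
Let $(M,\varphi)$ and $(p,\theta)$ be arbitrary.
\begin{itemize}
\item[(a)] The supremum of $\norm{T_{p,\theta}}$ over all sub-Markov maps is
$\kappa^\alpha$. It is unchanged if we restrict to symmetric Markov maps.
\item[(b)] The supremum of $\norm{T_{p,\theta}}$ over all completely positive
(or all $2$-positive) sub-Markov maps lies between $\frac14\kappa^\beta$ and
$\kappa^{2\beta}$.
\item[(c)] If $M$ is diffuse or $\kappa=\infty$, then the supremum in {\rm(b)}
is $\kappa^{2\beta}$. It is unchanged if we restrict to symmetric completely
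positive Markov maps.
\end{itemize}
\end{theorem}

The lower estimates come from three finite dimensional examples.

\begin{proposition}\label{Key}
Let $\lambda>1$.
\begin{itemize}
\item[(a)] There is a symmetric Markov map $R$ on $(M_2,\psi_\lambda)$ with
$\norm{R_{p,\theta}}\geq\lambda^\alpha$.
\item[(b)] There is a symmetric completely positive sub-Markov map $R$ on
$(M_2,\psi_\lambda)$ with $\norm{R_{p,\theta}}\geq\frac14\lambda^\beta$ whenever
$\beta>0$.
\item[(c)] There is a symmetric completely positive Markov map $R$ on
$(M_2\oplus M_2,\omega_\lambda)$ with $\norm{R_{p,\theta}}\geq\lambda^{2\beta}$
whenever $\beta>0$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\theta\geq\frac12$. Put $a=(1-\theta)/p$ and $b=\theta/p$.
Then $\alpha=b-a$, and $\beta=b-\frac12$ if $\beta>0$. The density of
$\psi_\lambda$ is $\Gamma=\diag(\gamma_1,\gamma_2)$, with
$\gamma_1=\lambda\gamma_2>\frac12$, and
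$\norm{E_{ij}}_{p,\theta}=\gamma_i^a\gamma_j^b$.

(a) Let $R$ be the transposition. It is unital and positive, and it is symmetric
because $\Gamma$ is diagonal. Moreover
$\norm{E_{21}}_{p,\theta}/\norm{E_{12}}_{p,\theta}=\lambda^{b-a}$.

(b) Let $Q\in M_2$ be the projection whose four entries are equal to $\frac12$,
and let $R(x)=2\pair{x}{Q}Q$. This map is symmetric and completely positive, and
$R(1)=Q\leq 1$. We have $R(E_{12})=(\gamma_1\gamma_2)^{\frac12}Q$. The $(1,1)$
entry of $\Gamma^aQ\Gamma^b$ shows that
$\norm{Q}_{p,\theta}\geq\frac12\gamma_1^{a+b}$. Hence
$$
\norm{R_{p,\theta}}\geq
\frac{(\gamma_1\gamma_2)^{\frac12}\gamma_1^{a+b}}{2\gamma_1^a\gamma_2^b}
=\frac{\gamma_1}{2}\lambda^{b-\frac12}\geq\frac14\lambda^\beta.
$$

(c) Let $W=E_{12}+E_{21}$ and $K=\diag(\lambda^{-1},1)$, and define
$$
R(x\oplus y)=WyW\oplus\bigl(KWxWK+(1-\lambda^{-2})y_{11}E_{11}\bigr).
$$
This map is unital and completely positive. With
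$G=\diag(\lambda^{\frac12},1)$, the density of $\omega_\lambda$ is
$(1+\lambda)^{-2}(G^2\oplus\lambda G^2)$. Since $\lambda^{\frac12}GK=WGW$, the
quantity $(1+\lambda)^2\pair{R(x\oplus y)}{x'\oplus y'}$ is equal to
$$
\tr(WGx'GWy)+\tr(WGxGWy')+(\lambda^2-1)y_{11}y'_{11}.
$$
So $R$ is symmetric, and hence Markov. We have
$R(E_{12}\oplus0)=0\oplus\lambda^{-1}E_{21}$. Up to the common factor
$(1+\lambda)^{-2/p}$, the norms $\norm{E_{12}\oplus0}_{p,\theta}$ and
$\norm{0\oplus E_{21}}_{p,\theta}$ are $\lambda^a$ and $\lambda^{a+2b}$. Hence
$\norm{R_{p,\theta}}\geq\lambda^{2b-1}=\lambda^{2\beta}$.
\end{proof}

We need one more family of maps. If $y\in M$ is self-adjoint, with
$\norm{y}\leq1$ and $\varphi(y)=0$, then
\begin{equation}\label{Phi}
\Phi_y(x)=\varphi(x)1+\pair{x}{y}y
=\frac12\sum_{\pm}\pair{x}{1\pm y}(1\pm y)
\end{equation}
defines a symmetric completely positive Markov map on $M$.

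\begin{proof}[Proof of Theorem \ref{Constants}]
The upper bounds are given by Theorems \ref{Known} and \ref{Upper}. If
$\kappa=1$, or if the relevant exponent is $0$, then the identity map gives the
lower bounds. We exclude these cases, so $\kappa$ is the supremum of the points
$\lambda>1$ in the spectrum of $\Delta$.

Propositions \ref{Embed} and \ref{Transfer} transfer the first two maps of
Proposition \ref{Key} to $M$. This proves (a) and (b), and shows that the lower
bound in (b) is already valid for symmetric completely positive sub-Markov maps.
If $M$ is diffuse and $\kappa<\infty$, then $M$ is finite by Lemma \ref{Trace}.
We can then transfer the third map, which proves (c) in this case.

It remains to prove (c) when $\kappa=\infty$ and $\beta>0$. Suppose for a
contradiction that $\norm{T_{p,\theta}}\leq C<\infty$ for all symmetric
completely positive Markov maps. For $y\in M$, let
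$$
\ell(y)=\sup\{|\pair{x}{y}|\,:\,\norm{x}_{p,\theta}\leq1\}\in[0,\infty].
$$
This function is subadditive and homogeneous, and $\ell(1)\leq1$. Let $H$ be the
space of self-adjoint elements of $\ker\varphi$. Applying our assumption to
(\ref{Phi}), we get
$$
\ell(y)\norm{y}_{p,\theta}\leq C+1,\qquad y\in H,\ \norm{y}\leq1.
$$
Fix $y_0\in H$ with $\norm{y_0}=\frac12$, and let $d=\norm{y_0}_{p,\theta}>0$.
If $y\in H$ and $\norm{y}\leq\frac12$, then $\norm{y\pm y_0}_{p,\theta}\geq d$
for at least one sign. For this sign,
$$
\ell(y)\leq\ell(y\pm y_0)+\ell(y_0)\leq 2(C+1)/d.
$$
It follows that $\ell(h)\leq C':=1+4(C+1)/d$ whenever $0\leq h\leq1$.

Now let $S$ be any symmetric completely positive sub-Markov map, and put
$h=1-\frac12S(1)$. Then $\varphi(h)\geq\frac12$, and
$\frac12S+\varphi(h)^{-1}\pair{\,\cdot\,}{h}h$ is a symmetric completely
positive Markov map. Hence $\norm{S_{p,\theta}}\leq2C+4C'$. This contradicts the
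lower bound in (b) for such maps $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For (a), let $\mathcal K$ be the set of symmetric completely positive Markov
maps and let $\Omega=\{(p,\theta):\beta>0\}$. For (b), let $\mathcal K$ be the
set of symmetric Markov maps and let $\Omega=\{(p,\theta):\alpha>0\}$. In both
cases $\mathcal K$ is a nonempty closed bounded convex subset of $B(M)$. By
Theorem \ref{Known}, $T_{p,\theta}$ is bounded for all $T\in\mathcal K$ and
$(p,\theta)\notin\Omega$.

For $(p,\theta)\in\Omega$ and an integer $k\geq1$, consider the closed set
$$
\mathcal F(p,\theta,k)=\{T\in\mathcal K\,:\,\norm{T_{p,\theta}}\leq k\}.
$$
Suppose that it has an interior point $T_0$, relative to $\mathcal K$. As
$\mathcal K$ is bounded, there is $\varepsilon\in(0,1)$ such that
$(1-\varepsilon)T_0+\varepsilon T\in\mathcal F(p,\theta,k)$ for all
$T\in\mathcal K$. Then $\norm{T_{p,\theta}}\leq2k/\varepsilon$ on $\mathcal K$,
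which contradicts Theorem \ref{Constants}. So $\mathcal F(p,\theta,k)$ is
nowhere dense. By Baire's theorem, the maps $T\in\mathcal K$ such that
$T_{q,\eta}$ is unbounded for all rational pairs $(q,\eta)\in\Omega$ form a
dense $G_\delta$ subset of $\mathcal K$.

Let $T$ be such a map and let $(p,\theta)\in\Omega$. There is a rational pair
$(q,\eta)\in\Omega$ with $q\geq p$ and $\eta$ between $\frac12$ and $\theta$.
By Lemma \ref{Monotone}, $T_{p,\theta}$ is unbounded.
\end{proof}

\begin{remark}\label{Explicit}
On $M=B(\ell^2)$, the maps of Theorem \ref{Main} can be written down for any
$\varphi$. Choose a basis in which the density of $\varphi$ is
$\diag(\gamma_0,\gamma_1,\ldots)$, and put $a=(1-\theta)/p$ and $b=\theta/p$.
Since $\gamma_j\to0$ and
$\norm{E_{j0}}_{p,\theta}/\norm{E_{0j}}_{p,\theta}=(\gamma_0/\gamma_j)^{b-a}$,
the transposition satisfies (b).

For (a), choose $0<j_1<j_2<\cdots$ with $\gamma_{j_k}\leq e^{-k}$, and set
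$$
y=\sum_{k\geq1}\frac1{2k}(E_{0j_k}+E_{j_k0}),\qquad
x_k=2k(\gamma_0\gamma_{j_k})^{-\frac12}E_{0j_k}.
$$
Then $y=y^*$, $\norm{y}<1$ and $\varphi(y)=0$. The rank two map $\Phi_y$ defined
by (\ref{Phi}) satisfies $\Phi_y(x_k)=y$ for all $k$. However, if $\theta>p/2$,
then
$$
\norm{x_k}_{p,\theta}=2k\gamma_0^{a-\frac12}\gamma_{j_k}^{b-\frac12}
\longrightarrow0.
$$
For $\theta<1-p/2$ we use $x_k^*$ instead. Thus $(\Phi_y)_{p,\theta}$ is not
even closable outside (\ref{Range}). The same is true, for every $t>0$, of the
symmetric completely positive Markov semigroup $e^{t(\Phi_y-I)}$. Indeed it maps
$x_k$ to $e^{-t}\bigl(x_k+c^{-1}(e^{ct}-1)y\bigr)$, where $c=\pair{y}{y}>0$.
\end{remark}

\begin{remark}\label{Optimal}
Both exponents in Theorem \ref{Constants} (b) are optimal. The upper bound is
attained on $(M_2\oplus M_2,\omega_\lambda)$, where $\kappa=\lambda$. For the
lower bound, let $T$ be a $2$-positive sub-Markov map on
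$(M_n,\tr(\Gamma\,\cdot))$. With $a,b$ as above, assume that $b>\frac12$, and
define $q>p$ by $1/q=a+\frac12$. H\"older's inequality and Theorem
\ref{Known} (b) give
$$
\norm{\Gamma^aT(x)\Gamma^b}_p\leq\norm{\Gamma^aT(x)\Gamma^{\frac12}}_q
\leq\norm{\Gamma^ax\Gamma^{\frac12}}_q
\leq\norm{\Gamma^{-1}}^\beta\norm{\Gamma^ax\Gamma^b}_p.
$$
Since $\norm{\Gamma^{-1}}\leq n\kappa$, we obtain
$\norm{T_{p,\theta}}\leq(n\kappa)^\beta$. So on a fixed matrix algebra, the
supremum is of order $\kappa^\beta$.
\end{remark}

\begin{remark}
By Theorems \ref{Known}, \ref{Upper} and \ref{Main}, the pairs $(p,\theta)$ for
which all the sub-Markov maps of a given class on $(M,\varphi)$ extend boundedly
are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & $\Delta$ bounded & $\Delta$ unbounded\\ \hline
positive & all pairs & $\theta=\frac12$\\
$k$-positive ($k\geq2$), completely positive & all pairs &
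$1-\frac p2\leq\theta\leq\frac p2$
\end{tabular}
\end{center}
\end{remark}

\end{document}
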